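\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}

\title{Parameter free denoising:\\ optimal guarantees and adaptive samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set $P$ in a metric space samples an unknown compact set $K$ and also contains outliers. We wish to select a subset of $P$ that is Hausdorff close to $K$, without being told the scale of the sample or its error $\eps$. Buchet, Dey, Wang and Wang achieved distance $(87+16\sqrt2)\eps\approx109.6\,\eps$ under a uniformity condition at the scale of the sample and at all coarser scales. We give an $O(|P|^2\log|P|)$ time algorithm that achieves $\frac{7+\sqrt{33}}2\,\eps\approx6.37\,\eps$ under a weaker condition, and we prove that no algorithm working from the pairwise distances has a smaller constant. The same is done for every uniformity constant $c\ge1$. If uniformity is assumed at one scale only, no algorithm improves on the worst-case guarantee of returning its input by more than a constant factor. We then treat adaptive samples, for which a parameter-free guarantee was left open. The adaptive analogue of the theorem holds in $\R^D$ with a constant exponential in $D$, and this dependence is necessary. For fine enough samples it holds with constant $52$ in every metric space.
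\end{abstract}

\section{Introduction}

Many methods of geometric and topological inference need a point set that is close, in the Hausdorff distance, to a hidden ground truth $K$. One outlier is enough to violate this requirement, so the data are usually cleaned first. Cleaning relies on a density estimate, such as the $k$-distance of Chazal, Cohen-Steiner and M\'erigot~\cite{CCM}, and the user has to supply its scale $k$ and a threshold.

Buchet, Dey, Wang and Wang~\cite{BDWW} asked how many of these choices can be avoided. They measure the quality of an input $P$ at scale $k$ by one number $\eps$. Given $k$, their algorithm {\sf Declutter} finds a subset of $P$ within Hausdorff distance $7\eps$ of $K$. Their main algorithm, {\sf ParfreeDeclutter}, does not need $k$. It achieves $(87+16\sqrt2)\eps$ if the sample is uniform with constant $c=2$ at some dyadic scale $k$, and weakly uniform with the same constant at all larger dyadic scales \cite[Theorem 4.1]{BDWW}. We know of no later improvement of either bound. The authors point out that one would prefer a hypothesis at a single scale. They also leave open the case of samples adapted to a feature size, for which their argument handles one iteration, provided that the error at that scale is small \cite[Appendix B]{BDWW}.

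\paragraph{New work.}
We first find the best constant in their theorem. For every $c\ge1$ we give an algorithm that, knowing neither $k$ nor $\eps$, returns a subset within Hausdorff distance $C_c\,\eps$ of $K$, where
\begin{equation}\label{eq:C}
C_c=\frac{2c+3+\sqrt{4c^2+4c+9}}{2},\qquad C_2=\frac{7+\sqrt{33}}2<6.373
\end{equation}
(Theorem~\ref{thm:main}). With $c=2$ built in, it is parameter-free in the same sense as {\sf ParfreeDeclutter}. It needs no uniformity at scale $k$ itself, and a violation of uniformity at larger scales enters the bound additively. No algorithm that works from the pairwise distances of $P$ does better than $C_c$, even under the full hypothesis of~\cite{BDWW}. With complete knowledge of the ambient space the optimum is $2c+2$. For the problem with known $k$, we replace $7$ by the optimal constant $2+\sqrt5$.

Next, we show that the remaining assumptions cannot be dropped (Theorem~\ref{thm:single}). Under uniformity at a single scale, the best possible factor is of order $|P|$, already on the real line. Moreover, no single algorithm achieves a factor depending only on $c$ for all $c$ at once.

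Finally, we consider the hypothesis of \cite[Theorem 4.1]{BDWW} with every sampling condition replaced by its adaptive version. We give a parameter-free algorithm whose factor is exponential in the doubling dimension of $P$ in general, and is $52$ for fine samples (Theorem~\ref{thm:adaptive}). The errors at the larger scales need not be small. The exponential dependence is unavoidable (Theorem~\ref{thm:dim}), so the unrestricted adaptive statement is false in general metric spaces. We also prove an adaptive bound of $(4c+1)\eps$ under a local form of uniformity (Theorem~\ref{thm:local}).

\paragraph{Remark.}
The sampling conditions come from~\cite{BDWW}. So does the plan of Section~\ref{sec:adaptive}, which proceeds from coarse to fine scales and shows that late rounds do little harm. {\sf Declutter} is itself a variant of the density nets of Chan, Dinitz and Gupta~\cite{CDG}. Our optimal algorithms work differently. They compute the smallest error that passes a necessary test, as in the bottleneck method of Hochbaum and Shmoys~\cite{HS}, and then require consistency with all scales, in the spirit of Lepski's method~\cite{Lep}. Comparing the $k$-distance of a point with those of its neighbors, as in Section~\ref{sec:adaptive}, is also the idea behind the local outlier factor~\cite{LOF}. Later guarantees for outlier removal, such as~\cite{AL,COPY}, assume random clutter and do not apply to the deterministic model studied here.

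\section{Preliminaries}

Let $P$ be a set of $n\ge2$ points in a metric space $(\X,d)$, and let $K\subseteq\X$ be compact and nonempty. Balls are closed, and $\delta_H$ is the Hausdorff distance. For each $y\in\X$ we fix a nearest point $\pi(y)$ in $P$ and a nearest point $\bar y$ in $K$.

\paragraph{Basic sampling conditions.}
For $1\le k\le n$, the \emph{$k$-distance} $d_{P,k}(x)$ is the root mean square of the distances from $x$ to its $k$ nearest points in $P$. A point of $P$ is its own first neighbor. The $k$-distance is nondecreasing in $k$ and $1$-Lipschitz in $x$~\cite{CCM}. We often use the consequences
\begin{equation}\label{eq:pi}
d(x,\pi(x))\le d_{P,k}(x),\qquad d_{P,k}(\pi(x))\le d_{P,k}(x)+d(x,\pi(x))\le 2d_{P,k}(x).
\end{equation}

\begin{definition}[\cite{BDWW}]
$P$ is an \emph{$\eps$-noisy sample} of $K$ at scale $k$ if
\begin{enumerate}
\item[(S1)] $d_{P,k}(x)\le\eps$ for all $x\in K$, and
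\item[(S2)] $d(y,K)\le d_{P,k}(y)+\eps$ for all $y\in\X$.
\end{enumerate}
It is a \emph{uniform $(\eps,c)$-noisy sample} if in addition
\begin{enumerate}
\item[(S3)] $d_{P,k}(p)\ge\eps/c$ for all $p\in P$.
\end{enumerate}
It is a \emph{weak uniform $(\eps,c)$-noisy sample} if (S1) and (S3) hold.
\end{definition}

Put $L=\lfloor\log_2n\rfloor$. For $0\le i\le L$, \emph{level $i$} means scale $2^i$, and we write
\[
r_i=d_{P,2^i},\qquad m_i=\min_{p\in P}r_i(p).
\]

\begin{definition}
$P$ is an \emph{$(\eps,c)$-regular sample} of $K$ from level $j$ if it is a uniform $(\eps,c)$-noisy sample of $K$ at level $j$ and, for each $j<i\le L$, a weak uniform $(\eps_i,c)$-noisy sample of $K$ at level $i$ for some $\eps_i$. We set $\eps_j=\eps$.
\end{definition}

For $c=2$ this is the hypothesis of \cite[Theorem 4.1]{BDWW}. All algorithms return a nonempty subset $Q\subseteq P$. An algorithm has \emph{ratio} $C$ on a class of samples if $\delta_H(Q,K)\le C\eps$ for every sample in the class. It is \emph{intrinsic} if it sees only the distances between points of $P$ (and $k$, when the scale is given). The algorithms of~\cite{BDWW} are intrinsic.

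\paragraph{Adaptive sampling conditions.}
Let $f:K\to(0,\infty)$ be a feature size. Following~\cite{BDWW}, the \emph{adaptive} version of each notion above replaces $\eps$ by $\eps f(x)$ in (S1), by $\eps f(\bar y)$ in (S2), and by $\eps f(\bar p)$ in (S3). An adaptive regular sample uses the same $f$ at all levels. The error is measured by $\delta_H^f(Q,K)$, the infimum of all $\delta$ such that $d(q,K)\le\delta f(\bar q)$ for $q\in Q$ and $d(x,Q)\le\delta f(x)$ for $x\in K$. In~\cite{BDWW}, $f$ is $1$-Lipschitz. Our upper bounds do not need this, and our lower bound respects it.

The next lemma limits how far from $K$ a small cluster can lie.

\begin{lemma}\label{lem:mass}
Let $1\le h\le k\le n$, $y\in\X$ and $R=d(y,K)$. If $d_{P,k}(\bar y)\le g$ and $R\le d_{P,k}(y)+g$, then
$h\,(R^2-d_{P,h}(y)^2)\le4kRg$.
\end{lemma}
\begin{proof}
We may assume $R>g$. Let $v_s$ be the distance from $\bar y$ to its $s$-th nearest point in $P$. Then $\sum_{s\le k}v_s^2\le kg^2$ and $\sum_{s\le k}v_s\le kg$. The $s$-th nearest point to $y$ is within distance $R+v_s$ of $y$. Using this for $h<s\le k$ gives
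\[
k(R-g)^2\le k\,d_{P,k}(y)^2\le h\,d_{P,h}(y)^2+(k-h)R^2+2kRg+kg^2,
\]
which rearranges to the claim.
\end{proof}

Taking $h=1$ and $y\in P$, we see that every $\eps$-noisy sample at scale $k$ satisfies
\begin{equation}\label{eq:trivial}
\delta_H(P,K)\le4k\eps .
\end{equation}

\section{Denoising with one parameter}\label{sec:one}

We explain the method first for known $k$. If $\eps$ were known too, we could threshold the $k$-distance. The data do not determine $\eps$, but they give a lower bound for it, and this bound is an adequate substitute. Let $\varphi=(1+\sqrt5)/2$ and define
\[
e=\max_{p\in P}\min_{q\in P}\max\Big\{\frac{d_{P,k}(q)}2,\ \frac{d(p,q)-d_{P,k}(p)}2\Big\},
\qquad Q=\{p\in P: d_{P,k}(p)\le2\varphi e\}.
\]

\begin{theorem}\label{thm:one}
If $P$ is an $\eps$-noisy sample of $K$ at scale $k$, then $\delta_H(Q,K)\le(2+\sqrt5)\eps$.
\end{theorem}
\begin{proof}
For $p\in P$, the point $q=\pi(\bar p)$ has $d_{P,k}(q)\le2\eps$ and $d(p,q)\le d_{P,k}(p)+2\eps$. Hence $e\le\eps$. By (S2), every point of $Q$ is within $(2\varphi+1)\eps=(2+\sqrt5)\eps$ of $K$.

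Now let $x\in K$ and $p=\pi(x)$. If $p\in Q$, then $d(x,Q)\le\eps$. Otherwise $2\varphi e<d_{P,k}(p)\le2\eps$. By the definition of $e$ there is a $q\in P$ with $d_{P,k}(q)\le2e$ and $d(p,q)\le d_{P,k}(p)+2e$. Then $q\in Q$ and $d(x,q)\le3\eps+2e\le(3+2/\varphi)\eps=(2+\sqrt5)\eps$.
\end{proof}

\section{Parameter-free denoising}\label{sec:free}

When the level is unknown, we compute a lower bound $e_i$ for each level $i$ and keep the points that pass all the resulting thresholds. The risk is that a wrong level gives a threshold so low that it removes part of the signal. To prevent this, the bound at level $i$ also takes into account the uniformity required at the levels above $i$. Fix $c\ge1$; the setting of~\cite{BDWW} is $c=2$.

\begin{algorithm}[ht]
\caption{{\sf Certify}$_c(P)$}
\DontPrintSemicolon
\KwData{Point set $P$}
\KwResult{Subset $Q$ of $P$}
\For{$i\leftarrow0$ \KwTo $L$}{
$s_i(q)\leftarrow\max\big(\{r_i(q)/2\}\cup\{r_l(q)-c\,m_l: i<l\le L\}\big)$ for all $q\in P$\;
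$e_i\leftarrow\max_{p\in P}\min_{q\in P}\max\{s_i(q),\,(d(p,q)-r_i(p))/2\}$\;
}
$Q\leftarrow\{p\in P: r_i(p)\le(C_c-1)\,e_i\text{ for all }0\le i\le L\}$\;
\end{algorithm}

Sorting the distances from each point gives all the $r_i$, and each $e_i$ takes $O(n^2)$ further operations. The running time is thus $O(n^2\log n)$.

\begin{theorem}\label{thm:main}
Let $P$ be an $\eps$-noisy sample of $K$ at some level $j$, and let $\gamma\ge0$ be such that
\[
r_i(x)\le c\,m_i+\gamma\qquad\text{for all }x\in K\text{ and }j<i\le L.
\]
Then the output of {\sf Certify}$_c(P)$ satisfies $\delta_H(Q,K)\le C_c\,(\eps+\gamma)$. In particular, $\delta_H(Q,K)\le C_c\,\eps$ for every $(\eps,c)$-regular sample.
\end{theorem}

The last statement is the case $\gamma=0$, since a regular sample has $r_i(x)\le\eps_i\le c\,m_i$ on $K$ for $i>j$. Every noisy sample at a dyadic scale is covered for some $\gamma$.

\paragraph{Proof for Theorem~\ref{thm:main}.}
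Write $E=\eps+\gamma$ and $e_*=\min_ie_i$. Let $t$ be the positive root of $t^2+(2c-1)t=2c+2$. Evaluating at $1$ and $2$, and comparing with \eqref{eq:C}, we get
\begin{equation}\label{eq:t}
1<t<2\le2c,\qquad C_c=2c+1+t=2+\frac{2c+2}{t}.
\end{equation}
By the definition of $e_i$, for every level $i$ and every $p\in P$ there is a $q\in P$ with
\begin{equation}\label{eq:cover}
s_i(q)\le e_i\qquad\text{and}\qquad d(p,q)\le r_i(p)+2e_i .
\end{equation}
Lemma~\ref{lem:lower} shows that the threshold at the true level removes the outliers. Lemma~\ref{lem:cross} compares different levels, and Lemma~\ref{lem:safe} uses it to find points that no level removes.

\begin{lemma}\label{lem:lower}
We have $s_j(\pi(x))\le E$ for all $x\in K$, and $e_j\le E$.
\end{lemma}
\begin{proof}
By \eqref{eq:pi}, $d(x,\pi(x))\le\eps$ and $r_j(\pi(x))\le2\eps$. For $l>j$ we have $r_l(\pi(x))\le r_l(x)+\eps\le c\,m_l+E$. This is the first claim. For $p\in P$, the point $q=\pi(\bar p)$ therefore has $s_j(q)\le E$, and $d(p,q)\le r_j(p)+2\eps$ by (S2). Hence $e_j\le E$.
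\end{proof}

\begin{lemma}\label{lem:cross}
For all $p\in P$ and all levels $i,l$, we have $r_l(p)\le\max\{2s_i(p),\ s_i(p)+2c\,e_l\}$.
\end{lemma}
\begin{proof}
If $l\le i$, then $r_l(p)\le r_i(p)\le2s_i(p)$. If $l>i$, then $r_l(p)\le s_i(p)+c\,m_l$. By \eqref{eq:cover} some $q$ has $s_l(q)\le e_l$, so $m_l\le r_l(q)\le2e_l$.
\end{proof}

\begin{lemma}\label{lem:safe}
If $s_i(p)\le t\,e_*$ for some level $i$, then $p\in Q$.
\end{lemma}
\begin{proof}
For every $l$, Lemma~\ref{lem:cross} and \eqref{eq:t} give $r_l(p)\le\max\{2t,t+2c\}\,e_l=(C_c-1)e_l$.
\end{proof}

\paragraph{Completing the proof.}
If $q\in Q$, then (S2) and Lemma~\ref{lem:lower} give $d(q,K)\le(C_c-1)e_j+\eps\le C_cE$.

Conversely, let $x\in K$ and $p=\pi(x)$, so that $d(x,p)\le E$ and $s_j(p)\le E$. If $E\le te_*$, then $p\in Q$ by Lemma~\ref{lem:safe}. Suppose that $e_*<E/t$, and take a level $l$ with $e_l=e_*$. Let $q$ be given by \eqref{eq:cover} for $p$ at level $l$. Then $q\in Q$ by Lemma~\ref{lem:safe}. Since $2c/t\ge1$, Lemma~\ref{lem:cross} gives $r_l(p)\le(1+2c/t)E$. Therefore
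\[
d(x,q)\le d(x,p)+r_l(p)+2e_*\le\Big(2+\frac{2c+2}t\Big)E=C_cE .
\]
This proves the theorem.\hfill$\blacksquare$

\section{Lower bounds}\label{sec:lower}

Each lower bound exhibits one input with two valid ground truths. One of them requires a cluster to be kept, and the other requires it to be removed.

\begin{theorem}\label{thm:lower}
For every $c\ge1$, no intrinsic algorithm has ratio less than $C_c$ on $(\eps,c)$-regular samples. No intrinsic algorithm that is given $k$ has ratio less than $2+\sqrt5$ on the class of all $\eps$-noisy samples, with $k$ arbitrary.
\end{theorem}
\begin{proof}
For $1\le t\le u$, consider a weighted graph on two vertices $o,x$ and three further disjoint sets $A,B,F$, with $A$ and $B$ nonempty. Join $o$ to all of $A$, $B$ and $F$ by edges of lengths $1$, $u+t+1$ and $2u+1$, respectively. Join $x$ to all of $B$ and $F$ by edges of lengths $t$ and $u$, respectively. The shortest path distances between distinct vertices are $d(o,x)=u+2t+1$ and
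\[
\begin{array}{c|ccccc}
 & o & x & A & B & F\\\hline
A & 1 & u+2t+2 & 2 & u+t+2 & 2u+2\\
B & u+t+1 & t & u+t+2 & 2t & u+t\\
F & 2u+1 & u & 2u+2 & u+t & 2u
\end{array}
\]
The input is $P=A\cup B\cup F$.

For the first claim, take $t$ as in \eqref{eq:t} and fix $u\in[t,2c)$ and $\eta\in(0,1/2)$. Let $h=2^j$ be large, and let $|A|=h^2$, $|B|=h$ and $|F|=h^2-h-1$. Then $n=2h^2-1$ and $2^L=h^2$. Distinct points of $P$ are at distance at least $2$, so
\begin{equation}\label{eq:m}
m_i\ge2\sqrt{1-1/h}\qquad(j\le i\le L).
\end{equation}
We check that, for large $h$, the set $P$ is a regular sample in two ways.

\smallskip\noindent\textbf{Instance I:} $\X=P\cup\{o\}$, $K=\{o\}$, level $L$, $\eps=1+\eta$.
Condition (S1) holds since $r_L(o)=1$, and (S3) follows from \eqref{eq:m}. Condition (S2) is clear on $A\cup\{o\}$. It holds on $B$ and on $F$ for large $h$, because there $r_L$ is at least $(u+t)\sqrt{1-1/h}$ and $2u\sqrt{1-(h+1)/h^2}$, respectively.

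\smallskip\noindent\textbf{Instance II:} $\X=P\cup\{o,x\}$, $K=\{o,x\}$, level $j$, $\eps=t$.
We have $r_j(o)=1$ and $r_j(x)=t$, which gives (S1). Points of $A\cup B$ are within $t$ of $K$. Points of $F$ are within $u$ of $K$ and have $r_j\ge(u+t)\sqrt{1-1/h}\ge u$. This gives (S2). Condition (S3) follows from \eqref{eq:m} and $t<2c$. For $i>j$ we have $r_i(o)=1$ and $r_i(x)\le r_L(x)$, and $r_L(x)\to u<2c$ as $h\to\infty$. By \eqref{eq:m}, weak uniformity holds at all these levels with $\eps_i=c\,m_i$.

\smallskip
An intrinsic algorithm returns the same $Q$ in both instances. If $Q$ meets $B\cup F$, its error in Instance I is at least $u+t+1$. If $Q\subseteq A$, its error in Instance II is at least $u+2t+2$. Its ratio is therefore at least
\begin{equation}\label{eq:min}
\min\Big\{\frac{u+t+1}{1+\eta},\ 2+\frac{u+2}t\Big\}.
\end{equation}
By \eqref{eq:t}, both terms tend to $C_c$ as $u\to2c$ and $\eta\to0$.

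For the second claim, take $u=t=\varphi$, $F=\emptyset$ and $|A|=|B|=k$. Then $d_{P,k}(o)=1$, $d_{P,k}(x)=\varphi$, and $d_{P,k}=2\varphi\sqrt{1-1/k}$ on $B$. For large $k$, the two choices of $(\X,K,\eps)$ above thus satisfy (S1) and (S2) at the same scale $k$. The bound \eqref{eq:min} applies again, and it tends to $2+\sqrt5$ as $\eta\to0$.
\end{proof}

The two instances have different ambient spaces. Knowing the ambient space helps only slightly: for $c=2$ the constant drops from about $6.37$ to $6$.

\begin{proposition}\label{prop:ambient}
Let $c\ge1$. Among all rules that choose $Q\subseteq P$ as a function of $(\X,d,P)$, computable or not, the smallest ratio on $(\eps,c)$-regular samples is $2c+2$.
\end{proposition}
\begin{proof}
In the first construction above, take $t=1$ and add an edge $ox$ of length $u+1$. Distances within $P\cup\{o\}$ and from $x$ to $B\cup F$ do not change, and now $d(x,A)=u+2$. Instance II remains valid. Instance I is now valid in $P\cup\{o,x\}$, since $d(x,o)=u+1\le r_L(x)+1+\eta$ for large $h$. Every $Q$ has error at least $u+2$ in one of the two instances, and both have $\eps\le1+\eta$. Letting $u\to2c$ and $\eta\to0$ gives the lower bound.

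For the upper bound, suppose that $P$ is regular with constant $c$ for both $(K,j,\eps)$ and $(K',j',\eps')$ in the same space. By \eqref{eq:pi}, $m_{j'}\le2\eps'$. For $x\in K$ we have $r_{j'}(x)\le\eps$ if $j'\le j$, and $r_{j'}(x)\le c\,m_{j'}\le2c\eps'$ otherwise. By (S2) and symmetry,
\[
\delta_H(K,K')\le(2c+1)\max\{\eps,\eps'\}.
\]
Choose valid triples $(K^\nu,j^\nu,\eps^\nu)$ with $\eps^\nu$ tending to the infimum over all valid triples. Since $P$ is finite, we may assume that $Q=\pi(K^\nu)$ does not depend on $\nu$. For every valid $(K,j,\eps)$ we get $\delta_H(Q,K)\le\eps^\nu+(2c+1)\max\{\eps,\eps^\nu\}$, and the limit is at most $(2c+2)\eps$.
\end{proof}

We now turn to the hypotheses. By \eqref{eq:trivial}, returning the whole input has ratio $4n$ on noisy samples. Uniformity at a single scale allows nothing substantially better.

\begin{theorem}\label{thm:single}
The following hold for $\X=\R$, even for algorithms that see the coordinates.
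\begin{enumerate}
\item[(a)] Let $n=2^L+2$ with $L\ge4$. On $n$-point sets that are uniform $(\eps,2)$-noisy samples at some unknown level, every algorithm has ratio at least $(n-5)/2$.
\item[(b)] There is no algorithm that has, for every $c\ge1$, a finite ratio $C(c)$ on $(\eps,c)$-regular samples.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N=2^{L-1}$, $T=2N-2=n-4$ and $0<\eta<1/N$. Let $G$ consist of $N$ equally spaced points from $-2$ to $2$, and put $P=\{z\pm\eta:z\in G\cup\{T\}\}$. Call the points $T\pm\eta$ \emph{far} and the others \emph{near}.

Since $r_1=\sqrt2\eta$ on $P$, the set $P$ is a uniform $(\sqrt2\eta,1)$-noisy sample of $K=P$ at level $1$.

It is also a $(2,2)$-regular sample of $K'=\{0\}$ from level $L$. Indeed, the $2^L$ near points have mean $0$ and mean square $v=\frac{4(N+1)}{3(N-1)}+\eta^2\in[1,2]$. So $r_L(0)=\sqrt v\le2$, and $r_L(p)=\sqrt{p^2+v}\ge1$ for near $p$. Far points have $r_L\ge(T-3)\sqrt{1-1/N}\ge1$. This gives (S1) and (S3). Any $2^L$ points of $P$ have their sum in $[0,2T+4]$, hence their mean in $[0,2]$. By Jensen's inequality, $r_L(y)$ is at least the distance from $y$ to the mean of its $2^L$ nearest points. Thus $|y|\le r_L(y)+2$, which is (S2).

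If $Q$ contains a far point, then $\delta_H(Q,K')\ge n-5$. If it does not, then $\delta_H(Q,K)\ge T-3$. Taking $\eta$ small proves (a).

For $i\ge2$ we have $1/N\le r_i\le n$ on $P$, because points of different pairs are between $2/N$ and $n$ apart. So $P$ is a $(\sqrt2\eta,n^2)$-regular sample of $K$ from level $1$. Given a function $C$ as in (b), choose $n$ with $n-5>2C(2)$ and then $\eta$ with $\sqrt2\eta\,C(n^2)<T-3$. No $Q$ meets both guarantees.
\end{proof}

\section{Parameter-free denoising in the adaptive case}\label{sec:adaptive}

Global thresholds do not suit adaptive samples, so we compare each point with points in its vicinity. Fix $M>1$ and a weight $w:P\to(0,\infty)$. We say that $q$ \emph{dominates} $p$ at level $i$ if
\begin{equation}\label{eq:dom}
d(p,q)\le2r_i(p)\qquad\text{and}\qquad r_i(p)>M\,r_i(q)\max\Big\{1,\frac{w(p)}{w(q)}\Big\}.
\end{equation}
The functions $r_i$ always refer to the original set $P$.

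\begin{algorithm}[ht]
\caption{{\sf Sieve}$(P,J,M,w)$}
\DontPrintSemicolon
\KwData{Point set $P$, starting level $J$, constant $M$, weight $w$}
\KwResult{Subset $P_0$ of $P$}
$P_{J+1}\leftarrow P$\;
\For{$i\leftarrow J$ {\bf down to} $0$}{
$P_i\leftarrow\{p\in P_{i+1}:\text{no }q\in P_{i+1}\text{ dominates }p\text{ at level }i\}$\;
}
\end{algorithm}

This takes $O(n^2\log n)$ time. The following lemma plays the role of \cite[Lemma 4.5]{BDWW}.

\begin{lemma}\label{lem:conserve}
If $0\le i\le J$ and $p\in P_{i+1}$, then $d(p,P_0)\le\frac{2M}{M-1}\,r_i(p)$.
\end{lemma}
\begin{proof}
If $p\notin P_0$, then some $q\in P_{l+1}$ dominates it at a level $l\le i$. Hence $d(p,q)\le2r_i(p)$ and $r_l(q)<r_i(p)/M$. Repeat with $(q,l)$ in place of $(p,i)$. There are finitely many such pairs and the values decrease strictly, so the process ends in $P_0$. The distances travelled sum to at most $2r_i(p)\sum_{s\ge0}M^{-s}$.
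\end{proof}

\paragraph{Locally uniform samples.}
With a constant weight we already obtain an adaptive guarantee, which puts no restriction on $f$.

\begin{theorem}\label{thm:local}
Let $c\ge3/2$, and let $P$ be an adaptive $\eps$-noisy sample of $K$ at some level $j$. Suppose that
\begin{equation}\label{eq:local}
r_i(x)\le c\,r_i(q)\qquad\text{for all }j<i\le L,\ x\in K\text{ and }q\in P\cap B(x,5r_i(x)).
\end{equation}
Then the output of {\sf Sieve}$(P,L,2c,1)$ satisfies $\delta_H^f(P_0,K)\le(4c+1)\eps$.
\end{theorem}
\begin{proof}
Let $x\in K$, $a=\pi(x)$ and $g=\eps f(x)$. If $i>j$ and $q\in P$ has $d(a,q)\le2r_i(a)$, then $d(x,q)\le5r_i(x)$ by \eqref{eq:pi}, and so $r_i(a)\le2r_i(x)\le2c\,r_i(q)$. Thus $a$ is not dominated above level $j$, and $a\in P_{j+1}$. Lemma~\ref{lem:conserve} gives $d(x,P_0)\le g+\frac{4c}{2c-1}\cdot2g\le(4c+1)g$.

Now let $y\in P_0$ and take $x=\bar y$. If $r_j(y)>4cg$, then $d(y,a)\le r_j(y)+2g\le2r_j(y)$ and $r_j(y)>2c\,r_j(a)$. Then $a$ would dominate $y$ at level $j$. Hence $d(y,K)\le r_j(y)+g\le(4c+1)g$.
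\end{proof}

Weak uniformity with constant $c$ at the levels above $j$ implies \eqref{eq:local}. Adaptive weak uniformity with constant $2$ implies it with $c=4$, provided that $\eps_i\le1/20$ and the feature size is $1$-Lipschitz; the feature size may even depend on the level. Indeed, in that case $d(x,\bar q)\le2d(x,q)\le f(x)/2$, so $r_i(q)\ge\eps_if(\bar q)/2\ge\eps_if(x)/4\ge r_i(x)/4$.

\paragraph{Adaptive regular samples.}
The last argument needs $\eps_i$ to be small at the coarse levels, which is the obstacle met in~\cite{BDWW}. To remove it, we observe that the conditions at level $L$ tie the unknown $f$ to the known function $r_L$. We therefore use $r_L$, which is positive, as the weight.

Put $\rho_i=r_i/r_L\le1$ and $\theta=2^{-11}$. Let $J$ be the largest level such that
\begin{equation}\label{eq:J}
\text{every }p\in P\text{ has a }q\in P\text{ with }d(p,q)\le4r_L(p)\text{ and }\rho_J(q)\le\theta .
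\end{equation}
Level $0$ qualifies, with $q=p$. Algorithm {\sf AdaptiveSieve}$(P)$ computes $J$ and returns {\sf Sieve}$(P,J,18,r_L)$. It is intrinsic, has no parameter, and takes $O(n^2\log n)$ time.

Let $\Delta$ be the doubling dimension of $P$, so that each ball of the metric space $P$ is covered by at most $2^\Delta$ balls of half its radius. Subsets of $\R^D$ have $\Delta=O(D)$. The algorithm does not use $\Delta$.

\begin{theorem}\label{thm:adaptive}
Let $P$ be an adaptive $(\eps,2)$-regular sample of $K$ from some level $j$. The output of {\sf AdaptiveSieve}$(P)$ satisfies
\[
\delta_H^f(P_0,K)\le2^{14\Delta+19}\,\eps .
\]
If $\eps\le2^{-14}\eps_L$, then $\delta_H^f(P_0,K)\le52\,\eps$. This is the case whenever $K$ is connected, $f\le\diam K$ and $\eps\le2^{-17}$.
\end{theorem}

\paragraph{Proof for Theorem~\ref{thm:adaptive}.}
Write $\sigma=\eps/\eps_L$. We first attach to each point of $K$ a sample point at which all the $\rho_i$ are controlled. Lemma~\ref{lem:J} then locates $J$, and Lemmas~\ref{lem:fine} and~\ref{lem:coarse} treat the cases $j\le J$ and $j>J$.

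\begin{lemma}\label{lem:anchor}
Every $x\in K$ has an \emph{anchor} $a\in P$ such that $d(x,a)\le4\eps f(x)$, $r_j(a)\le2\eps f(x)$, and $\rho_i(a)\le8\eps_i/\eps_L$ for all $j\le i\le L$.
\end{lemma}
\begin{proof}
Put $x_0=x$, $a_s=\pi(x_s)$ and $x_{s+1}=\bar a_s$. Stop at the first $s$ with $f(x_{s+1})\ge f(x_s)/2$, and let $a=a_s$. Such an $s$ exists because $x_1,x_2,\dots$ lie in a finite set. For $\nu\le s$, both $d(x_\nu,a_\nu)$ and $d(a_\nu,x_{\nu+1})$ are at most $\eps f(x_\nu)\le2^{-\nu}\eps f(x)$. Hence $d(x,a)\le4\eps f(x)$. For $i\ge j$, \eqref{eq:pi} gives $r_i(a)\le2\eps_if(x_s)$, while (S3) gives $r_L(a)\ge\eps_Lf(x_{s+1})/2\ge\eps_Lf(x_s)/4$. The other two claims follow.
\end{proof}

\begin{lemma}\label{lem:J}
If $\sigma\le2^{-14}$, then $j\le J$. In all cases, $L-J\le14\Delta+2$.
\end{lemma}
\begin{proof}
Suppose that $\sigma\le2^{-14}$. Let $p\in P$, and let $a$ be an anchor of $\bar p$. Then $\rho_j(a)\le8\sigma\le\theta$. By (S2) at level $j$ and (S3) at level $L$,
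\[
d(p,a)\le r_j(p)+5\eps f(\bar p)\le(1+10\sigma)r_L(p)\le4r_L(p).
\]
So level $j$ satisfies \eqref{eq:J}.

For the second claim, let $i=\lfloor L-1-14\Delta\rfloor$. It suffices to show $J\ge i$, and we may assume $i\ge0$. Let $p\in P$ and start with $p'=p$. As long as $Z=P\cap B(p',2r_L(p'))$ contains a point with $r_L<r_L(p')/2$, move $p'$ to such a point. When this stops, every $q\in Z$ has $r_L(q)\ge r_L(p')/2$, and summing a geometric series gives $d(p,q)\le4r_L(p)$. By Markov's inequality, $|Z|\ge\frac34\,2^L$. Cover $Z$ by at most $2^{14\Delta}$ balls of radius $2^{-13}r_L(p')$. One of them contains at least $2^i$ points of $Z$. Any one of these points, say $q$, has $r_i(q)\le2^{-12}r_L(p')\le\theta r_L(q)$. So level $i$ satisfies \eqref{eq:J}.
\end{proof}

\begin{lemma}\label{lem:fine}
If $j\le J$, then $\delta_H^f(P_0,K)\le52\eps$.
\end{lemma}
\begin{proof}
Let $q\in P$ and $i\ge j$. We have $r_L(q)\le r_L(\bar q)+d(q,K)\le(\eps_L+\eps)f(\bar q)+r_i(q)$, and $\eps_if(\bar q)\le2r_i(q)$ by (S3). Together these give
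\begin{equation}\label{eq:rho}
\eps_i\,(1-\rho_i(q))\le2(\eps_L+\eps)\,\rho_i(q).
\end{equation}
Since $j\le J$, some $q$ has $\rho_j(q)\le\theta$. For this $q$, \eqref{eq:rho} yields $\sigma\le2\theta/(1-3\theta)<10^{-3}$.

Let $x\in K$ have anchor $a$, and put $g=\eps f(x)$. For all $q\in P$ and $i>j$, Lemma~\ref{lem:anchor} and \eqref{eq:rho} give
\[
\rho_i(a)=\rho_i(a)(1-\rho_i(q))+\rho_i(a)\rho_i(q)\le16(1+\sigma)\rho_i(q)+\rho_i(q)\le18\rho_i(q).
\]
Domination of $a$ by $q$ would imply $\rho_i(a)>18\rho_i(q)$. Hence $a\in P_{j+1}$, and Lemma~\ref{lem:conserve} gives $d(x,P_0)\le4g+\frac{36}{17}\cdot2g\le9g$.

Now let $y\in P_0$, take $x=\bar y$, and suppose that $r_j(y)>51g$. Then $d(y,a)\le r_j(y)+5g\le2r_j(y)$, and so $r_L(y)\le r_L(a)+2r_j(y)$. Since $\rho_j(a)\le8\sigma<0.008$,
\[
18\,r_j(a)\max\Big\{1,\frac{r_L(y)}{r_L(a)}\Big\}\le18\,r_j(a)+36\rho_j(a)\,r_j(y)\le36g+0.288\,r_j(y)<r_j(y).
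\]
Thus $a$ dominates $y$ at level $j$, a contradiction. Therefore $d(y,K)\le r_j(y)+g\le52g$.
\end{proof}

\begin{lemma}\label{lem:coarse}
If $j>J$, then $\delta_H^f(P_0,K)\le2^{14\Delta+19}\eps$.
\end{lemma}
\begin{proof}
For $x\in K$ we have $\pi(x)\in P_{J+1}$ and $r_J(\pi(x))\le r_j(\pi(x))\le2\eps f(x)$. Lemma~\ref{lem:conserve} gives $d(x,P_0)\le6\eps f(x)$.

Let $y\in P_0$, and put $R=d(y,K)$, $g=\eps f(\bar y)$ and $G=\eps_Lf(\bar y)$. By Lemma~\ref{lem:J}, $G<2^{14}g$. If $R<18G$, then $R\le2^{19}g$ and we are done. So assume $R\ge18G$.

Apply \eqref{eq:J} to $p=\pi(\bar y)$, which has $d(\bar y,p)\le G$ and $r_L(p)\le2G$. We obtain $q\in P$ with $d(\bar y,q)\le9G$ and $\rho_J(q)\le\theta$. Then $d(y,q)\le3R/2$. Also $r_L(q)\le10G$ and $r_L(y)\le R+G$, so
\[
18\,r_J(q)\max\Big\{1,\frac{r_L(y)}{r_L(q)}\Big\}=18\rho_J(q)\max\{r_L(q),r_L(y)\}\le36\theta R<\frac{3R}4 .
\]
If $r_J(y)\ge3R/4$, then $q\in P_{J+1}$ would dominate $y$ at level $J$. Hence $r_J(y)<3R/4$. Lemma~\ref{lem:mass}, with $h=2^J$ and $k=2^j$, now gives $\frac7{16}R^2\le4\cdot2^{j-J}Rg$. By Lemma~\ref{lem:J}, $R\le10\cdot2^{L-J}g\le40\cdot2^{14\Delta}g$.
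\end{proof}

\paragraph{Completing the proof.}
Lemmas~\ref{lem:J}, \ref{lem:fine} and~\ref{lem:coarse} give both bounds. It remains to show that $\eps_L\ge1/8$ when $K$ is connected and $f\le\diam K$. Take two points of $K$ realizing the diameter and, by connectedness, a third one equidistant from them. The three points are pairwise at least $\frac12\diam K$ apart. By Markov's inequality, the ball of radius $2\eps_L\diam K$ around each of them contains at least $\frac34\,2^L>n/3$ points of $P$. Two of these balls intersect, so $4\eps_L\ge1/2$.\hfill$\blacksquare$

\medskip
The dependence on the dimension in Theorem~\ref{thm:adaptive} is of the right form.

\begin{theorem}\label{thm:dim}
On adaptive $(\eps,2)$-regular samples in $\R^D$ with $1$-Lipschitz feature size, every algorithm has ratio $2^{\Omega(D)}$ with respect to $\delta_H^f$, even if it sees the coordinates.
\end{theorem}
\begin{proof}
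Let $N$ be the largest power of two not exceeding $\exp((D-1)/256)$, and let $D$ be so large that $N\ge16$. By Hoeffding's inequality, two independent normalized random sign vectors in $\R^{D-1}$ have inner product outside $[-\frac18,\frac18]$ with probability at most $2\exp(-(D-1)/128)$. By a union bound, there is a set $U$ of $N$ unit vectors in $\R^{D-1}$ with pairwise distances in $[1.3,1.5]$. Let $\mathbf n$ be a unit normal to $\R^{D-1}$ in $\R^D$, let $T=N/2$ and $\eta=1/(8N)$, and put
\[
A=U\cup(U+\eta\mathbf n),\qquad B=\{T\mathbf n,\ (1+\eta)T\mathbf n\},\qquad P=A\cup B .
\]
Here $2^L=|A|=2N$.

First take $K=P$, with $f=1$ on $A$ and $f=T$ on $B$. This function is $1$-Lipschitz. The $2^L$ nearest points to any $p\in P$ are $p$ itself, one point at distance $\eta f(p)$, and further points at distances in $[0.9f(p),1.6f(p)]$. Hence $r_1=\eta f/\sqrt2$ on $P$. For $i\ge2$, with $\beta_i=\sqrt{1-2^{1-i}}$, we have $0.9\beta_if\le r_i\le1.8\beta_if$ on $P$. Condition (S2) is automatic when $K=P$. So $P$ is an adaptive $(\eta/\sqrt2,2)$-regular sample of $K$ from level $1$.

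Next take $K'=\{0\}$, with feature size $1$. We have $r_L(0)\le1.01$, and $r_L\ge1.3\beta_L\ge1$ on $P$. The mean of any $2N$ points of $P$ has norm at most $1.01+1.01\,T/N\le2$. As in the proof of Theorem~\ref{thm:single}, this gives $\|y\|\le r_L(y)+2$ for all $y\in\R^D$. So $P$ is an adaptive $(2,2)$-regular sample of $K'$ from level $L$.

If $Q$ meets $B$, its ratio for $K'$ is at least $T/2=N/4$. If it does not, its ratio for $K$ is at least $0.9\sqrt2/\eta>N$.
\end{proof}

\section{Discussions}

In general metric spaces, the best ratio on regular samples is now known for every $c\ge1$, both for intrinsic algorithms and for rules that know the ambient space. The extremal examples are graph metrics. We have not determined the best constant for Euclidean inputs, and it may be smaller.

In the adaptive case the best ratio in $\R^D$ is $2^{\Theta(D)}$. We do not claim that the constants $52$ and $4c+1$ are optimal, although Theorem~\ref{thm:lower}, with $f=1$, shows that the latter is within a factor two of optimal for intrinsic algorithms. The thresholds in {\sf AdaptiveSieve} were chosen to keep the proof short, and we have not tested any of the algorithms experimentally.

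Theorem~\ref{thm:single} shows that a parameter-free guarantee needs more information than uniformity at one scale. It remains open which geometric or topological assumptions on $K$ can take the place of the conditions at coarser scales.

\end{document}
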